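\documentclass[prl,twocolumn,amsmath,amssymb,aps]{revtex4}
\usepackage{amsmath,amssymb}

\def\Tr{\operatorname{Tr}}
\def\>{\rangle}\def\<{\langle}
\def\mE{\mathcal{E}}\def\mR{\mathcal{R}}\def\out{\mathcal{X}}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\bf Exact trade-off between disturbance and reversibility in quantum measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The information balance of a quantum measurement equates the information gained, plus that hidden in the apparatus, with an entropic disturbance $\delta$. The best known guarantee in terms of $\delta$ is that the measurement can be undone with fidelity $F\ge e^{-\delta}$. We improve this at small disturbance for every mixed input state. For a maximally mixed input of any dimension $d$ the new bound is optimal. For $d\ge6$ we also find the entire optimal curve. It follows $e^{-\delta}$ on a central band and consists of infinitely many straight segments on either side.
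\end{abstract}

\maketitle

A measurement that extracts information from a quantum system cannot be undone perfectly. Buscemi, Hayashi, and Horodecki~\cite{bhh} expressed this through the balance $\iota+\Delta=\delta$ between information gain, missing information, and disturbance. Following Schumacher and Westmoreland~\cite{sw}, they gave the balance an operational meaning: a correction conditioned on the outcome restores the input with entanglement fidelity $F\ge1-2\sqrt\delta$. This estimate has since been sharpened, with entropies in nats, to
\begin{equation}\label{eq:known}
F\ge e^{-\delta}.
\end{equation}
Equation~(\ref{eq:known}) follows from the universal recovery theorem~\cite{junge}, which was applied to measurements in Ref.~\cite{bdw}. Burri~\cite{burri} proved it for the Petz and Schumacher-Westmoreland decoders, together with refinements that involve R\'enyi quantities in place of $\delta$. Bounds in the opposite direction, which limit $F$ from above, are studied in Refs.~\cite{converse}.

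Equation~(\ref{eq:known}) does not say how much fidelity a given disturbance really guarantees for a given input. The analogous classical question, on conditional entropy and guessing probability, is answered by a polygon~\cite{classical}. Its vertices arise because a uniform distribution has an integer number of atoms. In the quantum problem the apparatus may be arbitrarily large, and the relevant operators do not commute.

In this Letter we replace that counting argument by the operator inequality of Pimsner and Popa~\cite{pp}. We obtain a linear bound that is valid for every input and beats Eq.~(\ref{eq:known}) at small disturbance (Theorem~\ref{th:1}). For a maximally mixed qubit it reads $\iota+\Delta\ge4\ln(4/3)\,(1-F)$, and the optimal universal cloner saturates it. An induction then gives the whole optimal curve for maximally mixed inputs with $d\ge6$ (Theorem~\ref{th:2}). For $2\le d\le5$ we determine the central band and the two outermost segments; the inner segments remain open.

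{\it Instruments and their correction.}--- All systems are finite dimensional. Let $\{\mE_m\}_{m\in\out}$ be an instrument from $Q$ to $Q'$, and let its input $\rho$, of rank $d\ge2$, be purified by a $d$-dimensional reference $R$. Outcome $m$ has probability $p(m)$ and leaves a pure state $\Upsilon_m$ of $R$, $Q'$, and the apparatus $A''$. Set
\begin{equation*}
|\omega\>:=\sum_m\sqrt{p(m)}\,|\Upsilon_m\>|m^\out\>|m^{\out'}\>,
\end{equation*}
and group the systems as $B:=Q'\out$ and $E:=A''\out'$. The quantities of Ref.~\cite{bhh} are $\iota=I^{R:\out}$, $\Delta=I^{R:A''|\out}$, and $\delta=S(\rho)+S(\omega^{RB})-S(\omega^B)$. With $D(X\|Y):=\Tr[X(\ln X-\ln Y)]$, the balance is
\begin{equation}\label{eq:balance}
\iota+\Delta=\delta=D(\omega^{RE}\|\rho^R\otimes\omega^E).
\end{equation}
We write $F$ for the maximum of $F_e(\rho,\sum_m\mR_m\circ\mE_m)$ over all correcting channels $\mR_m$.

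For an operator $X$ on $RE$ and a state $\sigma$ on $E$, define
\begin{equation*}
\bar X:=\Tr_R[\rho^RX],\qquad\Omega:=(\rho^R\otimes\sigma)^{1/2}.
\end{equation*}
Identity factors are left implicit. Note that $\Tr[Y\Omega X\Omega]=\Tr[Y\sqrt\sigma\bar X\sqrt\sigma]$ when $Y$ acts on $E$ alone.

Uhlmann's theorem and Alberti's variational formula~\cite{fid} give
\begin{equation*}
\begin{split}
\sqrt F&=\max_\sigma\big\|\sqrt{\omega^{RE}}\,\Omega\big\|_1\\
&=\max_\sigma\inf_{Z>0}\tfrac12\left(\Tr[\omega^{RE}Z^{-1}]+\Tr[\sigma\bar Z]\right).
\end{split}
\end{equation*}
The last expression is linear in $\sigma$ and convex in $Z$, so the minimax theorem applies. Optimizing the scale of $Z$ then yields $F=\inf_Z\Tr[\omega^{RE}Z^{-1}]\,\|\bar Z\|_\infty$. If $\|\bar Z\|_\infty=1$, adding $\openone-\bar Z$ to $Z$ can only lower $Z^{-1}$. Hence
\begin{equation}\label{eq:dual}
F=\inf\{\Tr[\omega^{RE}Z^{-1}]:\ Z>0,\ \bar Z=\openone\}.
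\end{equation}

{\it The first gap.}--- Put $\lambda:=1/\Tr[(\rho^R)^{-1}]\le1/d^2$. The Pimsner-Popa inequality~\cite{pp} states that
\begin{equation}\label{eq:pp}
\lambda H\le\bar H\qquad\text{for all }H\ge0.
\end{equation}
It suffices to check it for $H=|\phi\>\<\phi|$, where it amounts to $\<\phi|\bar H^{-1}|\phi\>\le1/\lambda$, with the inverse taken on the support. The Schmidt decomposition of $\sqrt{\rho^R}|\phi\>$ shows that
\begin{equation}\label{eq:schmidt}
\<\phi|\bar H^{-1}|\phi\>=\Tr[(\rho^R)^{-1}\Pi],
\end{equation}
where $\Pi$ projects onto its Schmidt vectors in $R$. This proves Eq.~(\ref{eq:pp}).

The constant $\lambda$ is known to fix the largest relative entropy to a subalgebra~\cite{gjl}. We use a different consequence: no projection has $\bar H=h\openone$ with $0<h<\lambda$. We need a quantitative form of this gap for operators $0\le H\le\openone$, weighted by $\sigma$. The error will be measured by
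\begin{equation}\label{eq:Gamma}
\begin{split}
\Gamma(H)&:=\Tr[\Omega H\Omega(\openone-H)]\\
&\phantom{:}=\Tr[\Omega^2H(\openone-H)]+\tfrac12\|[H,\Omega]\|_2^2.
\end{split}
\end{equation}

Let $V$ be a convex $C^2$ function on $J:=[0,3\lambda]$, with tangents $L_v(h):=V(v)+V'(v)(h-v)$. We say that $V$ \emph{has cost} $\gamma$ if, for every $E$, every $\sigma$, and every $0\le H\le\openone$, there is a finite POVM $\{\Pi_v\}$ on $E$, with labels $v\in J$, such that
\begin{equation}\label{eq:cost}
\sum_v\Tr[\Pi_v\,\Omega L_v(H)\Omega]\ge-\gamma\,\Gamma(H).
\end{equation}
A function of cost $\gamma$ also has any larger cost, and the cost scales linearly with $V$.

Suppose now that $V''$ is positive and nondecreasing, and that
\begin{equation}\label{eq:hyp1}
V(0)=V(\lambda)=0,\qquad V''(\lambda)\le2V''(0).
\end{equation}
Put $s_0:=-V'(0)$, $s_1:=V'(\lambda)$, and $\gamma:=s_0+s_1$. Taylor's formula gives $0<s_1\le\lambda V''(\lambda)/2$ and $s_0\ge\lambda V''(0)/2$, so $\gamma\le3s_0$. Write
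\begin{equation*}
L_v(h)=[x(v)-s_0]\,h-y(v).
\end{equation*}
Then $x$ is convex and increasing, $y'=vx'$, $x(0)=y(0)=0$, $x(\lambda)=\gamma$, and $y(\lambda)=\lambda s_1$. We claim that
\begin{equation}\label{eq:scalar}
\frac{\gamma^2}{x(v)}-\frac{\lambda s_1^2}{y(v)}\le s_0\qquad(v>0).
\end{equation}
Equality holds at $v=\lambda$. The derivative of the left-hand side is $(vx'/y^2)(\lambda s_1^2-\gamma^2r)$, where $r:=y^2/(vx^2)$, and it vanishes at $v=\lambda$. It is therefore enough to show that $r$ increases. Since $x'$ is nondecreasing, $vx-y=\int_0^vx\ge x^2/(2x')$. Consequently
\begin{equation*}
(\ln r)'=\frac{2x'(vx-y)}{xy}-\frac1v\ge\frac xy-\frac1v>0,
\end{equation*}
which proves Eq.~(\ref{eq:scalar}).

Next, average the inequalities $H\le\openone$ and $\lambda\sqrt H\bar H^{-1}\sqrt H\le\openone$ with weights $s_0/\gamma$ and $s_1/\gamma$. As $H$ is supported within the support of $\bar H$, the result is equivalent to
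\begin{equation}\label{eq:major}
H\le\mu(\bar H),\qquad\mu(h):=\frac{\gamma h}{s_0h+s_1\lambda}.
\end{equation}
Define $v(h)$ by $x(v(h))=\gamma\mu(h)$. This label lies in $J$, because $\gamma\mu(h)<\gamma^2/s_0\le3\gamma\le x(3\lambda)$. Equation~(\ref{eq:scalar}) becomes $y(v(h))\le s_1h$. Take as POVM the spectral measure of $v(\bar H)$. The left-hand side of Eq.~(\ref{eq:cost}) is then at least
\begin{equation*}
\gamma\Tr[\mu(\bar H)\Omega H\Omega]-s_0\Tr[\Omega^2H]-s_1\Tr[\sigma\bar H].
\end{equation*}
By Eq.~(\ref{eq:major}) and $\Tr[\sigma\bar H]=\Tr[\Omega^2H]$, this is at least $-\gamma\Gamma(H)$. We have proved
\begin{lemma}\label{l:1}
If $V''$ is positive and nondecreasing on $J$ and Eq.~(\ref{eq:hyp1}) holds, then $V$ has cost $V'(\lambda)-V'(0)$.\qquad$\square$
\end{lemma}

We now pass from $H$ to the operators $Z$ of Eq.~(\ref{eq:dual}). Let $V$ be any function of cost $1/3$ with $\nu_v:=1-L_v(1)\ge0$ for all $v\in J$. Let $g\ge0$ be a function on $[0,\infty)$ with two properties:

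(a) $g(z)\le bz$ for some $b\ge1$ with $\sqrt3\,b\,[\frac13-V'(0)]\le\nu_0$;

(b) $g(z)^2\le\nu_vz+V'(v)$ for all $v\in J$, whenever $g(z)^2\ge\frac13$.

\noindent Put $\eta:=\min\{1,\sqrt3g\}$. Then, for all $z\ge0$ and $v\in J$,
\begin{equation}\label{eq:point}
g^2+\tfrac13\eta(1-\eta)-V'(v)\eta\le\nu_vz.
\end{equation}
Where $g^2\ge1/3$, this is (b). Where $g^2\le1/3$, the left-hand side is $\sqrt3g\,[\frac13-V'(v)]$, and (a) alone suffices. Indeed, $d\nu_v/dv=-(1-v)V''\ge-\sqrt3\,bV''$, so $\sqrt3\,b\,[\frac13-V'(v)]\le\nu_v$ on all of $J$.

Given $Z\ge0$ with $\bar Z=\openone$, evaluate $g$ and $\eta$ at $Z$ and take $H=\openone-\eta$. In an eigenbasis of $Z$ one sees that $\|[H,\Omega]\|_2^2\le3\|[g,\Omega]\|_2^2$. Using Eqs.~(\ref{eq:Gamma}), (\ref{eq:cost}), and~(\ref{eq:point}) in turn,
\begin{equation*}
\begin{split}
\Tr[(\Omega g)^2]&=\Tr[\Omega^2g^2]-\tfrac12\|[g,\Omega]\|_2^2\\
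&\le\Tr[\Omega^2(g^2+\tfrac13\eta H)]-\tfrac13\Gamma(H)\\
&\le\sum_v\Tr[\Pi_v\Omega\{g^2+\tfrac13\eta H+L_v(H)\}\Omega]\\
&\le\sum_v\Tr[\Pi_v\Omega\{\openone+\nu_v(Z-\openone)\}\Omega].
\end{split}
\end{equation*}
The last sum equals one, because $\bar Z=\openone$. This gives
\begin{lemma}\label{l:2}
Let $V$ have cost $1/3$ and $\nu_v\ge0$, and let $g$ satisfy (a) and (b). Then $\Tr[(\Omega g(Z))^2]\le1$ for every $\sigma$ and every $Z\ge0$ with $\bar Z=\openone$.\qquad$\square$
\end{lemma}

{\it Sharp measurement correction.}--- To prove a linear bound $\delta\ge\beta-\alpha F$, with $1\le\alpha<2$ and $\beta\le\alpha$, we choose
\begin{equation}\label{eq:gV}
g(z)^2=e^{\beta-\alpha/z},\qquad V(h)=1-(1-h)\,e_h,
\end{equation}
where $e_h:=e^{\beta-\alpha(1-h)}$ and $g(0)=0$. Then
\begin{equation*}
\begin{gathered}
V'(h)=[1-\alpha(1-h)]\,e_h,\quad\nu_v=\alpha(1-v)^2e_v,\\
V''(h)=\alpha[2-\alpha(1-h)]\,e_h.
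\end{gathered}
\end{equation*}
The maximum of $g(z)/z$ is $(2/\alpha)e^{\beta/2-1}\le2/\sqrt e$. So (a) holds provided that
\begin{equation}\label{eq:conda}
2.11\left[\tfrac13+(\alpha-1)e^{\beta-\alpha}\right]\le\alpha e^{\beta-\alpha}.
\end{equation}

Property (b) then follows. The line $\nu_vz+V'(v)$ is tangent to $g^2$ at $z=1/(1-v)\ge1$, and $g^2$ is concave for $z\ge\alpha/2$, so (b) holds there. If $g^2$ reaches $1/3$ at some $z_0<\alpha/2$, then (b) holds at $z_0$ by the case $g^2\le1/3$ of Eq.~(\ref{eq:point}). It extends to $[z_0,\alpha/2]$ because $g^2$ is convex on that interval.

Restrict $E$ to the support of $\omega^E$ and take $\sigma=\omega^E$. We use the Gibbs variational principle and the Golden-Thompson-type inequality $\Tr e^{2(X+Y)}\le\Tr[(e^Xe^Y)^2]$ for Hermitian $X,Y$~\cite{gt}. For $Z>0$ they give
\begin{equation*}
\begin{split}
\delta&\ge\Tr[\omega^{RE}\ln g(Z)^2]-\ln\Tr e^{2\ln\Omega+2\ln g(Z)}\\
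&\ge\beta-\alpha\Tr[\omega^{RE}Z^{-1}]-\ln\Tr[(\Omega g(Z))^2].
\end{split}
\end{equation*}
By Lemma~\ref{l:2} and Eq.~(\ref{eq:dual}), we conclude that
\begin{equation}\label{eq:line}
\delta\ge\beta-\alpha F
\end{equation}
whenever Eq.~(\ref{eq:conda}) holds and the function $V$ of Eq.~(\ref{eq:gV}) has cost $1/3$.

Now take $\alpha=\beta=c(\lambda)$, where
\begin{equation*}
c(\lambda):=-\frac{\ln(1-\lambda)}{\lambda}\in(1,1.151].
\end{equation*}
Equation~(\ref{eq:conda}) holds for $c\le1.26$. Also $V(0)=V(\lambda)=0$, $V''$ is increasing, and
\begin{equation*}
\frac{V''(\lambda)}{V''(0)}=\frac1{1-\lambda}\left(1+\frac{c\lambda}{2-c}\right)<1.79,
\end{equation*}
since $\lambda\le1/4$. By Lemma~\ref{l:1}, $V$ has cost $V'(\lambda)-V'(0)=\lambda/(1-\lambda)\le1/3$. Hence $\delta\ge c(\lambda)(1-F)$.

The constant improves when each $\mE_m$ has at most $n<d$ Kraus operators, so that $\dim A''\le n$. The state $\omega^{RE}$ is block diagonal in $m$. By operator convexity of the inverse, $Z$ in Eq.~(\ref{eq:dual}) may be taken block diagonal too, and then so is $H=\openone-\eta(Z)$. In each block, the projection $\Pi$ of Eq.~(\ref{eq:schmidt}) has rank at most $n$. The argument used only $\lambda\le1/4$ and Eq.~(\ref{eq:pp}) for this $H$. So $1/\lambda$ may be replaced by the sum of the $n$ largest eigenvalues of $(\rho^R)^{-1}$, or by $4$ if that is larger.

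To see that the bound is attained, let $\rho=\openone/d$ and $n\le d$. For $m\in\mathbb Z_d$, let $\Phi_m$ project onto a maximally entangled vector between $\operatorname{span}\{|m\>,\dots,|m+n-1\>\}$ and $\mathbb C^n$. The maps
\begin{equation}\label{eq:extremal}
\mE_m(X)=\frac{(\openone-\Phi_m)(X\otimes\openone_n)(\openone-\Phi_m)}{dn-1}
\end{equation}
form an instrument with $n$ Kraus operators per outcome. Here $\omega^E$ is maximally mixed, and $\omega^{RE}$ is proportional to a projection $H$ with $\bar H=t\openone$, $t=1-1/(dn)$. In any such situation
\begin{equation}\label{eq:flat}
\delta=-\ln t,\qquad F=t.
\end{equation}
The first equality is Eq.~(\ref{eq:balance}). The second follows from $e^{-\delta}\le F\le\max_\sigma\Tr[H\Omega^2]=t$. Finally, if one of several instruments is chosen at random and the choice is recorded, both $\delta$ and $F$ are averaged. Mixing Eq.~(\ref{eq:extremal}) with the identity completes the proof of the following.
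\begin{theo}[Sharp measurement correction]\label{th:1}
Let an instrument with at most $n$ Kraus operators per outcome act on a state $\rho$ of rank $d\ge2$. Let $1/\lambda$ be the larger of $4$ and the sum of the $\min\{n,d\}$ largest eigenvalues of $\rho^{-1}$. Then
\begin{equation*}
\iota+\Delta=\delta\ge-\frac{\ln(1-\lambda)}{\lambda}\,(1-F).
\end{equation*}
In particular, $\lambda=1/\Tr\rho^{-1}$ is valid for every instrument. If $\rho=\openone/d$, $n\le d$, and $dn\ge4$, equality is attained at every $F\in[1-1/(dn),1]$.\qquad$\square$
\end{theo}

The bound is a chord of the convex function $-\ln F$, so it is strictly stronger than Eq.~(\ref{eq:known}) for $0<\delta<-\ln(1-\lambda)$. For a maximally mixed qubit it gives $1-F\le0.87\,\delta$, whereas Eq.~(\ref{eq:known}) has slope one at $\delta=0$. For $d=n=2$, Eq.~(\ref{eq:extremal}) is the optimal universal cloner~\cite{clone}, up to known unitaries. The extremal family connects the two terms of the balance: it has $\Delta=0$ for $n=1$ and $\iota=0$ for $n=d$.

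{\it Higher gaps.}--- From now on $\rho=\openone/d$ and $\lambda=1/d^2$, and the instrument is unrestricted. Define
\begin{equation}\label{eq:hk}
h_0:=0,\qquad h_{k+1}:=\frac{\lambda}{1-h_k}.
\end{equation}
This sequence increases to $h_\infty=(1-\sqrt{1-4\lambda})/2$. It comes from Jones' index theory~\cite{jones}, where Popa~\cite{popa} studied the scalars that are conditional expectations of projections. The two reflections that generate it, $h\mapsto1-h$ and $h\mapsto\lambda/h$, also underlie the classification of locally maximally entangled states~\cite{brv}. We borrow them and show that they transport the weighted inequality~(\ref{eq:cost}) from each gap to the next.

Let $d\ge6$, so that $\lambda\le1/36$ and $h_\infty<0.029$. Call $V\in C^3(J)$ \emph{$k$-regular} if
\begin{equation*}
V(h_k)=V(h_{k+1})=0,\quad V''>0,\quad0\le V'''\le5V''.
\end{equation*}
We show by induction that such a function has cost $9\lambda V''(0)$. For $k=0$, Lemma~\ref{l:1} gives a cost of at most $\lambda e^{5\lambda}V''(0)$. Assume the claim for $k$, and let $V$ be $(k+1)$-regular with $V''(0)=1$.

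First we construct a $k$-regular function. Put $w(z):=V(\lambda z)/\lambda^2$ on $[0,3/2]$, where $1\le w''(z)\le e^{5\lambda z}$, and continue $w$ along its tangent for $z>3/2$. With $z=1/(1-h)$ and $h<1$, define
\begin{equation*}
W(h):=\frac{w(z)}z,\qquad U(h):=\frac{W(h)}{1+W(h)}.
\end{equation*}
Then $W''=z^3w''\ge0$, and $W$ vanishes at $h_k$ and $h_{k+1}$. On $J$ we have $1\le z\le12/11$, hence
\begin{equation*}
\begin{gathered}
1\le W''\le1.52,\quad|W'|\le0.127,\quad|W|\le0.0053,\\
3\le W'''/W''=3z+z^2w'''/w''\le3.44.
\end{gathered}
\end{equation*}
Insert these estimates into
\begin{equation*}
\begin{split}
U''&=\frac{W''}{(1+W)^2}-\frac{2W'^2}{(1+W)^3},\\
U'''&=\frac{W'''}{(1+W)^2}-\frac{6W'W''}{(1+W)^3}+\frac{6W'^3}{(1+W)^4}.
\end{split}
\end{equation*}
They give $U''\ge0.95\,W''$ and $2.1\,W''\le U'''\le4.3\,W''$ on $J$, so $U$ is $k$-regular. Since $W(0)\ge0$, we also have $U''(0)\le w''(1)\le1.15$. By the induction hypothesis, $U$ has cost $9\times1.15/36<1/3$.

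Second, we check that Lemma~\ref{l:2} applies to $U$ and
\begin{equation*}
g(z):=z/\sqrt{G(z)},\qquad G(z):=z+w(z).
\end{equation*}
In this step $L_v$ and $\nu_v$ refer to $U$. On $J$ we have $|U|\le0.0054$ and $|U'|\le0.13$, so $\nu_v>0$. Both zeros of $w$ are at least one, so $G\ge(1+z^2)/2$ for $z\le1$. For $z\ge1$, $G=z(1+W)\ge0.99$. We may therefore take $b=\sqrt2$. As $W'$ vanishes in $[0,h_\infty]$, we have $-0.05\le U'(0)\le0$. Together with $L_0(h_k)\le0$, this gives $\nu_0\ge1$. Property (a) follows from $\sqrt6\,(\frac13+0.05)<1$.

For (b), note that $g^2=z[1-U(h)]$ and $\nu_vz+U'(v)=z[1-L_v(h)]$. Moreover, $g^2\ge1/3$ forces $z\ge1/\sqrt5$. So we need
\begin{equation*}
W\ge M:=L_v/(1-L_v)\qquad\text{on }[1-\sqrt5,1).
\end{equation*}
On this interval $|L_v|\le0.18$, so $0\le M''\le0.07$. For $h\le1/3$ we have $W''\ge5^{-3/2}>0.08$. There $W-M$ is convex with a double zero at $v$, and is thus nonnegative. At $h=1/3$ its slope is at least $0.93\,(\frac13-\frac1{12})$. On $[1/3,1)$ the slope falls by less than $0.05$, so it stays positive. This proves (b).

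Third, we verify Eq.~(\ref{eq:cost}) for $V$. We may assume that $H$ is a projection. Otherwise, dilate it to a projection on $R\otimes(E\oplus E)$, replace $\sigma$ by $\sigma\oplus0$, and compress the resulting POVM back to $E$. Neither side of Eq.~(\ref{eq:cost}) changes.

Write $H=KK^\dag$, where $K=\sum_i|i\>\otimes K_i$ is an isometry from a space $E'$ into $RE$. Let $\tilde K:=\sum_i\<i|\otimes K_i$, which maps $RE'$ to $E$, and put
\begin{equation}\label{eq:swap}
Z:=d\tilde K^\dag\tilde K,\qquad T:=d\tilde K\tilde K^\dag=\bar H/\lambda.
\end{equation}
Then $\bar Z=\openone$ and $g(Z)=d\tilde K^\dag G(T)^{-1/2}\tilde K$. Set
\begin{equation*}
\xi:=\sqrt\sigma,\quad\zeta:=\sum_iK_i^\dag\xi K_i,\quad Y:=\sum_iK_i\zeta K_i^\dag.
\end{equation*}
Lemma~\ref{l:2}, for the state on $E'$ proportional to $\zeta^2$, gives
\begin{equation*}
d\Tr[(YG(T)^{-1/2})^2]\le\Tr\zeta^2,
\end{equation*}
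which also holds trivially if $\zeta=0$. By the Cauchy-Schwarz inequality,
\begin{equation*}
\begin{split}
(\Tr\zeta^2)^2&=(\Tr[\xi Y])^2\\
&\le\Tr[(\xi G(T)^{1/2})^2]\,\Tr[(YG(T)^{-1/2})^2].
\end{split}
\end{equation*}
Now $\Tr[(\Omega H)^2]=\Tr\zeta^2/d$ and $\Tr[\Omega^2H]=\lambda\Tr[\sigma T]$. In an eigenbasis of $T$, with eigenvalues $t_i$, we therefore have
\begin{equation}\label{eq:G1}
\begin{split}
\Gamma(H)&\ge\lambda\sum_{ij}|\xi_{ij}|^2\Big[\frac{t_i+t_j}2-\sqrt{G(t_i)G(t_j)}\Big]\\
&\ge-\lambda\Tr[\sigma w(T)].
\end{split}
\end{equation}
The conclusion of Lemma~\ref{l:2} also holds for $g(z)=\sqrt z$, because $\Tr[(\Omega\sqrt Z)^2]\le\Tr[\Omega^2Z]$. Repeating the computation with $G(z)=z$, and with inverses on the support of $T$, gives
\begin{equation}\label{eq:G2}
\Gamma(H)\ge\frac\lambda2\sum_{ij}|\xi_{ij}|^2(\sqrt{t_i}-\sqrt{t_j})^2.
\end{equation}

Take as POVM the spectral measure of $\lambda\min\{T,3/2\}$. After symmetrizing in $i$ and $j$, the left-hand side of Eq.~(\ref{eq:cost}) for $V$ equals $\lambda^2$ times
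\begin{equation*}
\Tr[\sigma w(T)]-\frac12\sum_{ij}|\xi_{ij}|^2[w'(t_i)-w'(t_j)](t_i-t_j).
\end{equation*}
For $t>t'$ we have
\begin{equation*}
[w'(t)-w'(t')](t-t')\le6e^{15\lambda/2}(\sqrt t-\sqrt{t'})^2.
\end{equation*}
If $t\le3/2$, this follows from $(\sqrt t+\sqrt{t'})^2\le6$. It extends to larger $t$ because $w'$ is constant there and $(\sqrt t+\sqrt{t'})/(\sqrt t-\sqrt{t'})$ decreases in $t$. By Eqs.~(\ref{eq:G1}) and~(\ref{eq:G2}), $V$ has cost $(1+6e^{15\lambda/2})\lambda<9\lambda$. This closes the induction.
\begin{lemma}\label{l:3}
For $\rho=\openone/d$ with $d\ge6$, every $k$-regular function $V$ has cost $9\lambda V''(0)$.\qquad$\square$
\end{lemma}

{\it Exact trade-off curve.}--- The fidelity ranges over $[\lambda,1]$. Consider the subset
\begin{equation*}
\mathcal S:=\{h_k\}_{k\ge1}\cup[h_\infty,1-h_\infty]\cup\{1-h_k\}_{k\ge0}.
\end{equation*}
Let $f_d(F)$ equal $-\ln F$ on $\mathcal S$, and interpolate it linearly across each gap of $\mathcal S$. On $\mathcal S$, the inequality $\delta\ge f_d(F)$ is Eq.~(\ref{eq:known}). It remains to treat the gaps.

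For a gap above the band, let $\beta-\alpha F$ be the chord of $-\ln F$ between $1-h_{k+1}$ and $1-h_k$. The case $k=0$ is Theorem~\ref{th:1}. For $d\ge6$ and any $k$, we have $1<\alpha<1.03$ and $-0.03\le\beta-\alpha\le0$, so Eq.~(\ref{eq:conda}) holds. The function $V$ of Eq.~(\ref{eq:gV}) vanishes at $h_k$ and $h_{k+1}$, and it satisfies $0\le V'''\le2.1V''$ and $V''(0)\le1$. By Lemma~\ref{l:3} it has cost $1/4$, and Eq.~(\ref{eq:line}) follows.

For a gap below the band we work with $B$ in place of $E$. By Ref.~\cite{krs}, $dF=\min\{\Tr Y:\omega^{RB}\le\openone^R\otimes Y^B\}$. Hence there are a state $\sigma$ on $B$ and an operator $0\le P\le\openone$ such that
\begin{equation*}
t\,\omega^{RB}=\Omega P\Omega,\qquad t:=\lambda/F.
\end{equation*}
We restrict $B$ to the support of $\sigma$. From the definition of $\delta$,
\begin{equation*}
t(\delta+\ln\lambda)=D(t\omega^B\|\sigma)-D(\Omega P\Omega\|\Omega^2).
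\end{equation*}
The operator $N:=\sqrt P\,\Omega^2\sqrt P$ has the same spectrum as $\Omega P\Omega$. Let $y_i,|i\>$ and $n_j,|j\>$ be the eigenvalues and eigenvectors of $\Omega^2$ and $N$, and put $q_{ij}:=|\<i|\sqrt P|j\>|^2$. Using $y\ln(y/n)\ge2(y-\sqrt{yn})$, we find
\begin{equation*}
\begin{split}
-D(\Omega P\Omega\|\Omega^2)&=\sum_{ij}q_{ij}\,y_i\ln(y_i/n_j)\\
&\ge2\Tr N-2\Tr[\sqrt P\,\Omega\sqrt P\sqrt N]\\
&\ge\Tr N-\Tr[(\Omega P)^2]=\Gamma(P).
\end{split}
\end{equation*}
Therefore
\begin{equation}\label{eq:Bside}
t(\delta+\ln\lambda)\ge\Gamma(P)+D(t\omega^B\|\sigma).
\end{equation}

Let $\ell$ be the chord of $u\ln u$ between $u=1-h_{k+1}$ and $u=1-h_k$, and set
\begin{equation*}
V(h):=(1-h)\ln(1-h)-\ell(1-h).
\end{equation*}
This function is convex on $[0,1]$, with $V''=1/(1-h)$. It has cost one, by Lemma~\ref{l:1} if $k=0$ and by Lemma~\ref{l:3} if $d\ge6$. Take the POVM of Eq.~(\ref{eq:cost}) for $H=\openone-P$, and put $a_v:=t\Tr[\Pi_v\omega^B]\le b_v:=\Tr[\Pi_v\sigma]$. By data processing,
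\begin{equation*}
\begin{split}
D(t\omega^B\|\sigma)&\ge\sum_va_v\ln(a_v/b_v)\\
&\ge\ell(t)+\sum_vb_vL_v(1-a_v/b_v)\\
&\ge\ell(t)-\Gamma(P),
\end{split}
\end{equation*}
where we used $\Gamma(\openone-P)=\Gamma(P)$. Equation~(\ref{eq:Bside}) now gives $\delta\ge\ell(t)/t-\ln\lambda$. The right-hand side is affine in $F=\lambda/t$, and it equals $-\ln F$ at $F=h_{k+1}$ and $F=h_{k+2}$. It is thus the required chord.

We turn to achievability. Call $t$ \emph{flat} if some projection $H$ has $\bar H=t\openone$ and $\Tr_EH\propto\openone$. If $t>0$, any purification of $H/\Tr H$ has a maximally mixed marginal on $R$. It therefore arises from a channel acting on $Q$, and this channel satisfies Eq.~(\ref{eq:flat}). If $t$ is flat, so is $1-t$, through $\openone-H$. If also $t>0$, so is $\lambda/t$, through the projection $\lambda Z/t$ built from Eq.~(\ref{eq:swap}). Starting from $H=0$, all $h_k$ and $1-h_k$ are flat.

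Inside the band we use Theorem~1.1 of Ref.~\cite{brv}. It implies that $\mathbb C^d\otimes\mathbb C^{n_1}\otimes\mathbb C^{n_2}$ contains a pure state with three maximally mixed marginals whenever $dn_1n_2\ge d^2+n_1^2+n_2^2$. Such a state shows that $t=n_2/(dn_1)$ is flat. A rational $t\in(h_\infty,1-h_\infty)$ has $dn_1n_2>n_1^2+n_2^2$, and scaling $n_1$ and $n_2$ by a large integer meets the condition. The flat values are thus dense in $\mathcal S$. Recorded random mixtures of the corresponding channels attain $f_d$ in every gap and approach it everywhere else.

Lastly, suppose that $\delta=-\ln F$, for any $d\ge2$. Equation~(\ref{eq:Bside}) can be written as
\begin{equation*}
\delta+\ln F\ge\Gamma(P)/t+D(\omega^B\|\sigma).
\end{equation*}
So $P$ is a projection and $\bar P=t\openone$. If $t$ lay in a gap, the two reflections would produce a projection with scalar expectation in $(0,\lambda)$, contradicting Eq.~(\ref{eq:pp}). Hence $t\in\mathcal S$, and so $F=\lambda/t\in\mathcal S$. Altogether we have the following.
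\begin{theo}[Exact trade-off]\label{th:2}
Let $\rho=\openone/d$. If $d\ge6$, then for every $F\in[1/d^2,1]$,
\begin{equation*}
\inf(\iota+\Delta)=f_d(F),
\end{equation*}
where the infimum is over all instruments with optimal correction fidelity $F$. If $2\le d\le5$, the same holds for $F\ge1-1/d^2$, for $F\le1/(d^2-1)$, and for $F\in\mathcal S$. For every $d\ge2$, Eq.~(\ref{eq:known}) is strict whenever $F\notin\mathcal S$.\qquad$\square$
\end{theo}

For a maximally mixed input with $d\ge6$, no lower bound on $F$ in terms of $\delta$ and $d$ can therefore be stronger. As $d\to\infty$ the band fills $(0,1)$, so Eq.~(\ref{eq:known}) is the best bound that ignores the input. For a qubit the band shrinks to the point $1/2$, and the only larger fidelities at which Eq.~(\ref{eq:known}) is saturated are $1,\frac34,\frac23,\frac58,\dots$ The restriction $d\ge6$ comes from the numerical estimates in the induction. We expect $f_d$ to be optimal in the inner gaps for $2\le d\le5$ as well, but have not proved it.

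{\it Post-selected outcomes.}--- The proofs of the lower bounds never used $\omega^R=\rho^R$. They therefore apply to each conditional state $\Upsilon_m$ separately. Let $F_m$ be the best fidelity with the purified input that a channel on $Q'$ can reach, given the outcome $m$, and let $\Delta_m:=I^{R:A''}(\Upsilon_m)$. For any input, with $\lambda$ as in Theorem~\ref{th:1},
\begin{equation*}
D(\Upsilon_m^R\|\rho^R)+\Delta_m\ge c(\lambda)(1-F_m).
\end{equation*}
For $\rho=\openone/d$, the left-hand side is the single-outcome disturbance $\delta_m=\iota_m+\Delta_m$ of Ref.~\cite{bhh}, and $\delta_m\ge f_d(F_m)$ in the cases covered by Theorem~\ref{th:2}. Equivalently, every bipartite state with $\dim R=d\ge6$ obeys
\begin{equation*}
S(R|B)+\ln d\ge f_d\big(e^{-H_{\min}(R|B)}/d\big).
\end{equation*}
This optimal strengthening of $S(R|B)\ge H_{\min}(R|B)$ is the fully quantum counterpart of the classical polygon of Refs.~\cite{classical}.

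\end{document}
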